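# A short, classification-free proof that PSL(2,q) is determined by its character codegrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bahri, Akhlaghi and Khosravi proved that a finite group with the same set of character codegrees as $\mathrm{PSL}(2,q)$, $q>3$, is isomorphic to $\mathrm{PSL}(2,q)$. We give a short proof that uses only counting and textbook character theory. It needs only an inclusion of codegree sets, and it does not use the classification of finite simple groups.

## 1. Introduction

The *codegree* of an irreducible complex character $\chi$ of a finite group $G$ is $\operatorname{cod}(\chi)=|G:\ker\chi|/\chi(1)$. Write $\operatorname{cod}(G)$ for the set of these numbers.

**Theorem.** *Let $q>3$ be a prime power. If $G$ is a nontrivial finite group with $\operatorname{cod}(G)\subseteq\operatorname{cod}(\mathrm{PSL}(2,q))$, then $G\cong \mathrm{PSL}(2,q)$. In particular, $\mathrm{PSL}(2,q)$ is determined by its set of codegrees.*

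### Previous proofs

Bahri, Akhlaghi and Khosravi [1] proved the theorem for equal codegree sets. They identify a simple quotient $G/N$ using the list of simple groups with few character degrees [8], which depends on the classification of finite simple groups (CFSG). To prove $N=1$, they use a CFSG-dependent theorem on extending characters, Schur multipliers, and a long case analysis over the subgroups of $\mathrm{PSL}(2,q)$.

The most streamlined proof I know is that of Hung and Moretó [6], which gives the inclusion form and covers many other simple groups. It identifies $G/N$ by [5, Theorem B], which uses CFSG. It then excludes

- nonabelian $N$, by the character extension theorem;
- central $N$, by the Schur covers and their characters;
- noncentral abelian $N$, by lower bounds for the degrees of modular and permutation representations.

Related arguments, also using CFSG, appear in work of Yang and Zeng [10] and Tong-Viet [9].

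### What is new

The statement is known, and the contribution is the proof. To my knowledge it is the first that avoids CFSG. It also uses no other recognition theorem, no list of subgroups, no Schur multipliers and no modular representations. No individual value of $q$ needs separate treatment.

The proof rests on one observation: $|\mathrm{PSL}(2,q)|$ is a product of three pairwise coprime numbers of similar size, and every nontrivial character degree is divisible by one of them. For simple $G$, this yields enough information about centralizers to construct the projective line (Section 2). For general $G$, one numerical argument excludes all three kinds of normal subgroup $N$ (Section 3). That argument replaces all seven steps of the main proof in [1].

### Tools and notation

Besides Sylow's theorems, the orthogonality relations, Frobenius reciprocity and Clifford's theorem, we use two textbook facts about $\chi\in\operatorname{Irr}(G)$.

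**(A)** If some prime divides the order of $g\in G$ but does not divide $|G|/\chi(1)$, then $\chi(g)=0$ [7, Theorem 8.17].

**(B)** If $N\trianglelefteq G$ and $\chi$ lies over $\theta\in\operatorname{Irr}(N)$, then $\chi(1)/\theta(1)$ divides $|G:N|$ [7, Corollary 11.29]. In particular, $\chi(1)$ divides $|G|$.

Let $q>3$ be a power of the prime $p$. Put $H=\mathrm{PSL}(2,q)$, $h=|H|$ and $d=\gcd(2,q-1)$. Write
$$\{q-1,\ q+1\}=\{u,\ dv\}\qquad\text{with $v$ odd.}$$
For odd $q$ this forces $4\mid u$. For even $q$ either choice will do. Then
$$h=quv,\qquad duv=q^2-1.$$
The numbers $q,u,v$ are pairwise coprime and lie in the interval $[(q-1)/2,\ q+1]$.

The nontrivial irreducible characters of $H$ have degrees in $\{q,u,v,dv\}$ [3, §38]. The hypothesis of the theorem therefore gives
$$e_\chi:=\frac{h}{\operatorname{cod}(\chi)}\in\{q,\,u,\,v,\,dv\}\qquad\text{for all }1\ne\chi\in\operatorname{Irr}(G).\tag{1}$$
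In particular, **each $e_\chi$ is divisible by one of $q,u,v$.**

## 2. The simple case

Assume that $G$ is simple. By (1), no codegree of $G$ is prime, so $G$ is nonabelian.

### Step 1. $|G|=h$, and for each $g\neq1$, $|C_G(g)|$ divides one of $q,u,v$.

Put $x=h/|G|$. Each $\chi\neq1$ is faithful, so $e_\chi=x\chi(1)$. The regular character vanishes away from the identity, so
$$\sum_{\chi\ne1}e_\chi\,\chi(g)=-x\qquad(g\ne1).\tag{2}$$
If $m\in\{q,u,v\}$ divides $e_\chi$, then $|G|/\chi(1)=h/e_\chi$ is coprime to $m$. Hence by (A),
$$\chi(g)=0\quad\text{whenever } m\mid e_\chi \text{ and } \gcd(o(g),m)>1.\tag{3}$$

The degrees of the characters $\chi\ne1$ divide $|G|$ and their squares sum to $|G|-1$, so their greatest common divisor is $1$. Thus $x$ is the greatest common divisor of the $e_\chi$ (compare [5, Theorem 3.1]). No $e_\chi$ equals $x$, since $G$ has no nontrivial linear character.

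Suppose $x>1$. Then the $e_\chi$ take at least two values, no two of them coprime. So $q$ is odd and the set of values is $\{v,2v\}$ or $\{u,2v\}$. The first set contains its greatest common divisor, so it is excluded. For the second, $x=2$, and $G$ has an element $g$ of prime order dividing $v$. By (2) and (3), $2/u$ is then an algebraic integer, although $4\mid u$. Hence $x=1$ and $|G|=h$.

If $o(g)$ had a common factor with two of $q,u,v$, then (2) and (3) would make the reciprocal of the third an algebraic integer. So the order of each $g\ne1$ divides some $m\in\{q,u,v\}$. No prime $r\nmid m$ divides $|C_G(g)|$, since otherwise $G$ would have an element of order $r\cdot o(g)$. Therefore $|C_G(g)|$ divides $m$.

### Step 2. The nontrivial $p$-elements form $d$ classes of size $(q^2-1)/d$, and their centralizers are Sylow $p$-subgroups.

Let $j=\sum q/|C_G(g)|$, summed over representatives of these classes. By Step 1, each summand is one of $1,p,p^2,\dots$. The number of nontrivial $p$-elements is $juv$, so $0<j<q$.

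By Step 1 again, every other nontrivial class has size divisible by $q$. The class equation gives
$$1+juv\equiv0\pmod q.$$
Multiplying by $d$ gives $j\equiv d\pmod q$, so $j=d$. Since $d<p$, there are $d$ summands and each equals $1$.

### Step 3. A Sylow $p$-subgroup $P$ is abelian.

If $q$ is even, all nontrivial elements of $P$ are conjugate in $G$. They are therefore involutions, and $P$ is abelian.

Let $q$ be odd. An involution $t$ that normalizes a $p$-subgroup $R$ inverts every element of $R$. Indeed $C_R(t)=1$, so the map $y\mapsto y^{-1}y^t$ is a bijection of $R$, and $t$ inverts each $y^{-1}y^t$. If $1\ne g\in R$, then $t$ also normalizes the Sylow subgroup $C_G(g)$. So $t$ inverts that subgroup, which is therefore abelian. We may thus assume that

> no involution normalizes a nontrivial $p$-subgroup.

One of the two classes in Step 2, say $K$, satisfies $|K\cap P|\ge(q-1)/2$. Fix $y\in K\cap P$. By Step 1, $G$ has at least $h/u\ge q(q-1)/2$ involutions $t$. Consider the corresponding conjugates $y^t$.

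- They are distinct. If $y^t=y^{t'}$, then $\langle tt'\rangle\le C_G(y)$ is a $p$-subgroup normalized by $t$, so $t=t'$.
- None lies in $P$ or in $C_G(y)$. Otherwise $\langle y,y^t\rangle$ would be a nontrivial $p$-subgroup normalized by $t$.

It follows that
$$|K\cap(P\cup C_G(y))|\le \frac{q^2-1}{2}-\frac{q(q-1)}2=\frac{q-1}{2}.$$
The subgroups $P$ and $C_G(y)$ are conjugate, so each contains at least $(q-1)/2$ elements of $K$. Hence $K\cap P=K\cap C_G(y)$. As $y$ was arbitrary, the elements of $K\cap P$ commute with each other. They generate a subgroup of $P$ of order greater than $q/2$, which must be $P$.

*The remaining two steps prove the special case of Zassenhaus's theorem [11] that we need. They follow the classical pattern (see [4, Chapter 13]). The involution counts in Steps 3 and 4 are in the spirit of Brauer and Fowler [2].*

### Step 4. The action on the Sylow $p$-subgroups.

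By Steps 2 and 3, each nontrivial $p$-element lies in exactly one Sylow $p$-subgroup, namely its centralizer. So the set $\Omega$ of Sylow $p$-subgroups has $(q^2-1)/(q-1)=q+1$ elements. Let $G$ act on $\Omega$ by conjugation.

Fix $Q\in\Omega\setminus\{P\}$. Since $N_P(Q)=P\cap Q=1$, the group $P$ acts regularly on $\Omega\setminus\{P\}$. Thus $G$ is doubly transitive. Label the point $P$ by $\infty$, and the point $yQy^{-1}$ by $y\in P$. From now on write $P$ additively, so that $Q$ has label $0$.

The stabilizer of $\infty$ is $B=PT$, where $T$ is the stabilizer of both $0$ and $\infty$, and
$$|T|=\frac{h}{q(q+1)}=\frac{q-1}{d}.$$
On the labels in $P$, the group $P$ acts by translations and $T$ acts by conjugation. By Step 2, a nontrivial element of $T$ fixes no nonzero element of $P$. Hence **only the identity of $G$ fixes three points.**

*Claim: every element interchanging $0$ and $\infty$ is an involution.*

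Let $\tau$ be any involution, and let $M$ be the number of points it moves. Then $M$ is even and $M\ge q-1$. In each of the following cases, Step 1 gives $M\ge|C_G(\tau)|$.

- If $q$ is even, then $M=q$.
- If $q\equiv1\pmod4$, then $M\ge q-1=u$.
- If $q\equiv3\pmod4$, then $|B|$ is odd, so $M=q+1=u$.

So there are at least $|G:C_G(\tau)|\,M\ge h$ pairs consisting of an involution and a point that it moves. By double transitivity, each of the $q(q+1)$ ordered pairs of distinct points is interchanged by at least $h/(q(q+1))=|T|$ involutions. The elements interchanging $0$ and $\infty$ form a single coset $Tt$, and the claim follows.

In particular, $t$ is an involution that inverts every element of $T$. So $T$ is abelian.

### Step 5. $G\cong H$.

A nonzero $T$-invariant subgroup of $P$ has at least $1+|T|>q/2$ elements, so it equals $P$. By Schur's lemma, the commutative subring $F$ of $\operatorname{End}(P)$ generated by $T$ is a field, and $P$ is one-dimensional over $F$. Identify $P$ with $F=\mathbb F_q$. Then $T$ has index $d$ in $F^\times$, so it is the group of nonzero squares. Thus
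$$\Omega=F\cup\{\infty\},\qquad B=\{y\mapsto ay+b: a\in T,\ b\in F\}.$$

We show that the function $y\mapsto y\cdot t(y)$ is constant on $F^\times$. It is constant on each coset of $T$, because $t(ay)=a^{-1}t(y)$ for $a\in T$. It also takes the same value at $1$ and at $t(1)$. So it is constant if $q$ is even or if $t(1)$ is a nonsquare.

In the remaining case, $q$ is odd and $t(1)\in T$. Replace $t$ by the element of $Tt$ that fixes $1$. Then, for some $\gamma\in F^\times$,
$$t(y)=\begin{cases}1/y&\text{if $y$ is a nonzero square},\\ \gamma/y&\text{if $y$ is a nonsquare.}\end{cases}$$
As $t$ fixes a point, $|B|$ is even. Hence $-1\in T$, and the map $s:y\mapsto1-y$ lies in $B$. Both $sts$ and $tst$ fix $0$ and interchange $1$ and $\infty$, so $sts=tst$.

The $(q-1)/2$ nonsquares are not a union of orbits of $y\mapsto y-1$, since these orbits have length $p$. So there is a nonsquare $y$ for which $y-1$, and hence $z=1-y$, is a nonzero square. Then
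$$1-\frac{\gamma}{y}=sts(z)=tst(z)=t\Big(-\frac yz\Big)=-\frac{\gamma z}{y}=\gamma-\frac{\gamma}{y}.$$
So $\gamma=1$, as required.

In every case, then, $t$ is a fractional linear map. Hence $G=B\cup BtB\le\mathrm{PGL}(2,q)$. As $G$ is perfect, it lies in $\mathrm{PSL}(2,q)$, and equality holds because $|G|=h$. ∎

## 3. The general case

Let $G$ be a counterexample to the theorem of least order. By Section 2, $G$ is not simple. We begin with the usual reduction, as in [6, §3].

Codegrees of quotients of $G$ are codegrees of $G$. So $G/N\cong H$ for every normal subgroup $N$ with $1<N<G$. All such subgroups have the same order, so each is both minimal and maximal normal. If there were two, we would have $G\cong H\times H$. For $1\ne\psi\in\operatorname{Irr}(H)$, the faithful character $\psi\times\psi$ would then have codegree $h^2/\psi(1)^2>h$, contrary to (1). So $N$ is unique.

Put $n=|N|$. Every $\chi\in\operatorname{Irr}(G)$ with $N\not\le\ker\chi$ is faithful, so
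$$\chi(1)=\frac{nh}{\operatorname{cod}(\chi)}=n\,e_\chi.\tag{4}$$
The squares of these degrees sum to $|G|-|G/N|=(n-1)h$. Hence
$$n^2\mid h.\tag{5}$$
(For abelian $N$, this divisibility is also used in [6], [9] and [10].)

Fix $1\neq\theta\in\operatorname{Irr}(N)$. Let $k$ be the number of its $G$-conjugates, and put $c=n/\theta(1)$, a divisor of $n$. Since $k\theta(1)^2\le n-1$, we have
$$c>k\,\theta(1).\tag{6}$$

From now on, $\chi$ ranges over the irreducible characters of $G$ lying over $\theta$. By Clifford's theorem and Frobenius reciprocity, $\chi$ occurs in $\theta^G$ with multiplicity $\chi(1)/(k\theta(1))$. As $\theta^G(1)=h\theta(1)$, this gives $\sum\chi(1)^2=k\theta(1)^2h$. By (4),
$$\Sigma:=\sum_\chi e_\chi^2=\frac{kh}{c^2}\le\frac{(n-1)h}{n^2}\le\frac h4.\tag{7}$$

By (B), $c\,e_\chi=\chi(1)/\theta(1)$ divides $h=quv$. Therefore
$$\text{if $m\in\{q,u,v\}$ divides some $e_\chi$, then $\gcd(c,m)=1$.}\tag{8}$$
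As $c>1$, we can write $\{q,u,v\}=\{m_1,m_2,m_3\}$ with $\gcd(c,m_3)>1$. By (8), each $e_\chi$ is divisible by $m_1$ or by $m_2$. So
$$\Sigma=a\,m_1^2+b\,m_2^2$$
for some integers $a,b\ge0$, not both zero.

**Case 1: $c$ is coprime to $m_1m_2$.** Then $m_1m_2$ divides $\Sigma=kh/c^2$. Hence $m_2\mid a$ and $m_1\mid b$. Since $q>3$,
$$\Sigma\ \ge\ m_1m_2\min(m_1,m_2)\ =\ h\,\frac{\min(m_1,m_2)}{m_3}\ \ge\ h\,\frac{q-1}{2(q+1)}\ >\ \frac h4.$$
This contradicts (7).

**Case 2: $c$ is not coprime to $m_1m_2$**, say $\gcd(c,m_2)>1$. By (8), every $e_\chi$ is divisible by $m_1$, and $c$ is coprime to $m_1$. So $m_1^2$ divides $c^2\Sigma=kh$, which gives $m_1\mid k$.

By (5), $c^2$ divides $m_2m_3\le q(q+1)$, so $c\le q$. As $c$ has two different prime divisors, $c\ne q$. Thus $c\le q-1$.

For the same reason, $n$ is not a prime power. The minimal normal subgroup $N$ is therefore nonabelian, hence perfect, and so $\theta(1)\ge2$. Now (6) gives
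$$c>k\,\theta(1)\ge 2m_1\ge q-1,$$
a contradiction. This proves the theorem. ∎
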